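# Fourier decay of Mandelbrot cascades: curves of finite type, manifolds, and the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $b$-adic Mandelbrot cascades with arbitrarily dependent sibling weights, under the minimal Kahane–Peyrière condition. We determine the Fourier dimension of the cascade on every curve of finite type in $\mathbb R^n$, and hence on every real-analytic curve. Flat points contribute a new term, given by a Lyapunov exponent. We also determine the Fourier dimension on graphs with at least two nonzero principal curvatures, on all quadratic graphs, and on Veronese manifolds. On the interval we prove decay at the endpoint exponent, with a factor $\sqrt{\log|\xi|}$, and decide exactly when this factor is sharp.

## 1. Introduction

### 1.1 The model

Fix $b\ge2$ and $d\ge1$. Let $X=(X_i)$ be a nonnegative random vector indexed by $\{0,\dots,b-1\}^d$. Its coordinates may be dependent. Our only standing assumption is
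$$
\mathbb EX_i=b^{-d},\qquad \mathbb E\sum_iX_i\log^+X_i<\infty,\qquad \mathbb E\sum_iX_i\log X_i<0. \tag{KP}
$$
The cascade is called *canonical* if the $X_i$ are i.i.d.

A word $u$ labels a $b$-adic cube $Q_u\subset[0,1]^d$ of side $r_u=b^{-|u|}$. Take independent copies $X(u)$ of $X$ and put $L_\varnothing=1$, $L_{ui}=L_uX_i(u)$. Let $\mu_k$ spread the mass $L_u$ uniformly over $Q_u$ for each $|u|=k$. Almost surely $\mu_k$ converges weakly to a measure $\mu$ of total mass $M$. *Survival* is the event $M>0$.

Put $\rho(q)=\mathbb E\sum_iX_i^q$ and $\tau(q)=-\log_b\rho(q)\in[-\infty,\infty)$, and define
$$
\alpha=\sup_{q\ge1}\frac{\tau(q)}q,\qquad D=2\sup_{1\le q\le2}\frac{\tau(q)}q .
$$
Both numbers lie in $[0,d]$. For a finite measure $\nu$ on $\mathbb R^n$,
$$
\dim_F\nu=\sup\{s\in[0,n]:\widehat\nu(\xi)=O(|\xi|^{-s/2})\}.
$$

### 1.2 Previous results

The Fourier dimension of $\mu$ was first found, under moment assumptions, by Chen–Li–Suomala [5] and Chen–Han–Qiu–Wang [6]; see also Lin–Qiu–Tan [7]. The strongest results known to me are the following.

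* Cai, Cheng, Fang, Li, Qu and Xiao [1] proved $\dim_F\mu=D$ under (KP) for $b=2$, $d=1$. They also proved that the canonical dyadic cascade on the circle has Fourier dimension $\alpha$. They note that their circle argument does not extend to dependent weights, and they claim no decay at the endpoint exponent.
* Cai, Fang and Qu [2] extended the circle theorem to planar $C^2$ curves with nonvanishing curvature. They explicitly leave aside flat points and dependent weights.
* Ryou and Suomala [4] had earlier obtained the value $\alpha$ on such curves, allowing dependent weights but assuming that all moments are finite.
* The formula $\dim_F\mu=\min\{2,D\}$ on cubes is given by Fang [3] for canonical cascades under (KP), and in [4] for dependent weights with all moments. The Rajchman property of canonical cascades on curves, including the case $D=0$, is treated in [9].

For the related model of Gaussian multiplicative chaos, Orsoni and Verreault [8] treat uniformly strictly convex hypersurfaces. For that model they conjecture a formula for a domain with flat boundary points, and they ask for the optimal logarithmic correction to the decay on the torus.

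### 1.3 New results

Let $\Phi\in C^N([0,1]^d,\mathbb R^n)$ with $N\ge2$. Its *type* $m(x)$ at $x$ is the least $m\le N$ such that the vectors $\partial^\beta\Phi(x)$, $1\le|\beta|\le m$, span $\mathbb R^n$. We say that $\Phi$ has *finite type* if $m(x)$ exists at every point.

For a curve, $m(x)\ge n$ everywhere. We call $p$ *flat* if $m(p)>n$, and write
$$
\delta(p)=\liminf_{r\to0}\frac{\log\mu(B(p,r))}{\log r}\in[0,\infty].
$$

**Theorem 1 (curves).** *Let $d=1$ and let $\gamma:[0,1]\to\mathbb R^n$ have finite type. Then $\gamma$ has finitely many flat points, and almost surely on survival*
$$
\dim_F\gamma_*\mu=\min\Big\{s_n,\ \min_{p\ \mathrm{flat}}\frac{2\delta(p)}{m(p)}\Big\},
\qquad s_1=D,\quad s_n=\frac{2\alpha}n\quad(n\ge2).
$$
*If the numbers $\chi_i=-\mathbb E\log_bX_i\in[1,\infty]$ have a common value $\chi$, as they do for canonical cascades, then $\delta(p)=\chi$ almost surely for each fixed $p$.*

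Lemma 3 also computes $\delta(p)$ when the $\chi_i$ are finite and unequal. An analytic curve either has finite type or lies in a hyperplane, and in the latter case the dimension is $0$. So all analytic curves are covered.

Theorem 1 contains both dimension formulas for $\dim_F$ in [1], those of [2], and Theorem 1.1 of [4]. To my knowledge it is new for $n\ge3$ and for curves with flat points, even for bounded i.i.d. weights. It also settles the case of dependent weights on the circle under (KP).

**Theorem 2 (manifolds).** *Let $\Phi:[0,1]^d\to\mathbb R^n$ have the same type $m$ at every point, and put $s(\Phi)=\min\{2,\dim_F\Phi_*\mu\}$. Almost surely on survival:*

* **(a)** *If $m=1$, then $s(\Phi)=\min\{2,n,D\}$.*
* **(b)** *If $m\ge2$, then $\frac2m\min\{1,\alpha\}\le s(\Phi)\le\frac{2\alpha}m$.*
* **(c)** *If $m=2$ and, for every $\omega\ne0$, the Hessian of $\omega\cdot\Phi$ has rank at least $2$ at each critical point of $\omega\cdot\Phi$, then $s(\Phi)=\min\{2,\alpha\}$.*
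* **(d)** *If $\Phi(x)=(x,\Psi(x))$ is a graph or the identity, then $\dim_F\Phi_*\mu=s(\Phi)$.*

**Corollary.** *Almost surely on survival, the following values hold.*

| $\Phi$ | $\dim_F\Phi_*\mu$ |
|---|---|
| $(t,t^2,\dots,t^n)$, $n\ge2$ | $2\alpha/n$ |
| $(t,t^m)$, $m\ge3$, when all $\chi_i=\chi$ | $\min\{\alpha,2\chi/m\}$ |
| the graph of a real $C^2$ function whose Hessian has rank $\ge2$ everywhere | $\min\{2,\alpha\}$ |
| $(x,P_1(x),\dots,P_l(x))$, where the $P_j$ are quadratic forms and $R$ is the least rank of a nontrivial linear combination of them | $\min\{2,R,\alpha\}$ |
| $(x^\beta)_{1\le\lvert\beta\rvert\le m}$, $m\ge2$ | $\frac2m\min\{1,\alpha\}$ |

For example, take $d=1$ and lognormal weights with $\operatorname{Var}(\log X_i)=2\theta\log b$, where $0<\theta<1$. On $(t,t^m)$ the dimension is
$$
\min\{(1-\sqrt\theta)^2,\ 2(1+\theta)/m\}.
$$
Thus weak intermittency raises the Fourier dimension above the value $2/m$ of arclength.

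The last theorem sharpens the interval theorem of [1]. If $\rho(2)<\infty$, put $T_i=X_i^2/\rho(2)$ and let $W$ be the limit of the nonnegative martingale $\rho(2)^{-k}\sum_{|u|=k}L_u^2$. If $\rho(2)=\infty$, put $W=0$.

**Theorem 3 (endpoint).** *Let $d=1$ and $D>0$, and suppose $X$ is not almost surely constant. There are deterministic constants $0<c<C<\infty$ such that almost surely*
$$
c\sqrt W\ \le\ \limsup_{|\xi|\to\infty}\frac{|\xi|^{D/2}\,|\widehat\mu(\xi)|}{\sqrt{\log|\xi|}}\ \le\ C\sqrt W .
$$
*If $\rho(2)<\infty$ and $T$ satisfies the last two conditions of (KP), then $W>0$ almost surely on survival. Otherwise $W=0$ almost surely. Moreover, the supremum defining $D$ is attained at some $q\in(1,2]$, and almost surely*
$$
\widehat\mu(\xi)=O\big(|\xi|^{-D/2}(\log|\xi|)^{1-1/q}\big).
$$

For $d\ge2$ we do not treat maps of varying type, or values above $2$ for maps that are not graphs. The bounds in Theorem 2(b) coincide when $\alpha\le1$. The Corollary shows that either can be attained when $1<\alpha\le2$.

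The main tool is Proposition 5. It bounds the expected maximum of many cascade integrals and needs no truncation of the weights. The resulting decay estimate is uniform over compact families of maps, which lets us rescale near flat points.

## 2. Facts about the cascade

We use the nondegeneracy theorem of Kahane–Peyrière and Biggins in the following form ([10]; see [1, §3.2]). Let $T$ be a nonnegative random vector with finitely many coordinates and $\mathbb E\sum T_i=1$, which is not almost surely $\{0,1\}$-valued. The limiting total mass of its cascade has mean $1$ if $T$ satisfies the last two conditions of (KP), and vanishes almost surely otherwise.

In particular $\mathbb EM=1$, so $\mathbb P(M\ge1)>0$. Also $\mathbb E\mu$ is Lebesgue measure, so almost surely $\mu$ charges no boundary of a $b$-adic cube.

Let $\mathcal F_k=\sigma(X(u):|u|<k)$. The restriction of $\mu$ to $Q_u$ is $L_u$ times the rescaling to $Q_u$ of a measure $\mu^u$ on $[0,1]^d$, whose mass we denote by $M^u$. The $\mu^u$ with $|u|=k$ are independent copies of $\mu$, independent of $\mathcal F_k$.

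Put $H=-\mathbb E\sum X_i\log_bX_i>0$ and $\rho(0)=\mathbb E\#\{i:X_i>0\}$. The function $\tau$ is concave. Jensen's inequality for the size-biased weights gives
$$
\tau(q)\le(q-1)H\qquad(q\ge0).\tag{1}
$$
Since $\mathbb E\sum_{|u|=k}L_u^q=\rho(q)^k$, monotonicity of $\ell^q$ norms and Jensen's inequality give
$$
\mathbb E\max_{|u|=k}L_u\le b^{-\alpha k},\qquad 
\mathbb E\Big(\sum_{|u|=k}L_u^2\Big)^{1/2}\le b^{-Dk/2}.\tag{2}
$$

**Lemma 1.** *Let $A_k\in\mathcal F_k$ and $B_k\in\mathcal F_\infty$. Suppose $\mathbb P(B_k\mid\mathcal F_k)\ge c>0$ on $A_k$ for all large $k$. Then almost surely, if infinitely many $A_k$ occur, so do infinitely many $B_k$.*

*Proof.* For fixed $j$, Lévy's zero–one law shows that $\mathbb P(\bigcup_{l\ge j}B_l\mid\mathcal F_k)$ converges to the indicator of this union. If infinitely many $A_k$ occur, the limit is at least $c$, so it equals $1$. ∎

The next lemma is essentially known; see [11] and [1, §§4, 7]. We prove it in the generality we need.

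**Lemma 2.** *Almost surely on survival, for every $\varepsilon>0$, each of the inequalities*
$$
\max_{|u|=k}\mu(Q_u)\ge b^{-(\alpha+\varepsilon)k},\qquad \sum_{|u|=k}\mu(Q_u)^2\ge b^{-(D+\varepsilon)k}
$$
*holds for infinitely many $k$.*

*Proof.* Let $p\in\{2,\infty\}$, put $\alpha_2=D/2$ and $\alpha_\infty=\alpha$, and fix $t>\alpha_p$. Let $J(x)=\inf_{q\ge0}(qx-\tau(q))$. We first find $x$ such that
$$
J(x)>0,\qquad x-J(x)/p<t.
$$
If $t>\alpha$, take $x\in(\alpha,t)$. Then (1) gives $J(x)\ge\frac12\min\{H,x-\alpha\}>0$.

Otherwise $p=2$, and $\tau(q_0)/q_0>\alpha_2\ge\tau(2)/2$ for some $q_0>2$. Take $x=\tau'(2)$. Concavity gives $x>\tau(2)/2$ and $J(x)=2x-\tau(2)$. Hence $J(x)>0$ and $x-J(x)/2=\tau(2)/2<t$.

Cramér's theorem [12] states that for any i.i.d. real variables $Y_j$ and any real $z$,
$$
h^{-1}\log\mathbb P(Y_1+\dots+Y_h\ge hz)\to\inf_{q\ge0}(\log\mathbb Ee^{qY_1}-qz).
$$
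Apply it to the normalization of the measure $\mathbb E\sum_{X_i>0}\delta_{\log X_i}$. This gives
$$
h^{-1}\log_b\mathbb E\#\{|u|=h:L_u\ge b^{-xh}\}\to J(x).
$$
Choose $0<y<J(x)$ with $x-y/p<t$, and then $h$ such that this expectation exceeds $b^{yh}$. The words whose successive blocks of length $h$ each have weight at least $b^{-xh}$ form a Galton–Watson tree. It has bounded offspring and mean larger than $b^{yh}>1$. With positive probability its $j$th generation has at least $b^{yhj}$ members for all large $j$. Therefore
$$
E=\Big\{\limsup_k b^{tk}\|(L_u)_{|u|=k}\|_{\ell^p}>0\Big\}
$$
has positive probability.

The event $E$ occurs if it occurs in the subtree of some $u$ with $L_u>0$. So $\mathbb P(E\mid\mathcal F_k)\ge\mathbb P(E)$ on $\{\mu_k\neq0\}$. By Lemma 1, $E$ occurs almost surely on survival.

Finally, given $\mathcal F_k$, we have $\|(L_uM^u)\|_{\ell^p}\ge c\|(L_u)\|_{\ell^p}$ with probability at least $c$, for a constant $c>0$. This is clear for $p=\infty$. For $p=2$, the ratio $\sum L_u^2\mathbf 1_{M^u\ge1}/\sum L_u^2$ lies in $[0,1]$ and has conditional mean $\mathbb P(M\ge1)$. Apply Lemma 1 once more and let $t\downarrow\alpha_p$. ∎

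For $d=1$ and $p\in[0,1]$, let $U_k(p)$ be the set of words $u$ of length $k$ with $Q_u\subset[p-2br_u,p+2br_u]$. It has at most $4b$ elements.

**Lemma 3.** *For each fixed $p$, almost surely*
$$
\delta(p)=\liminf_k\Big(-\frac1k\log_b\max_{u\in U_k(p)}L_u\Big).\tag{3}
$$
*If all $\chi_i$ are finite, this equals $\liminf_k\min_{u\in U_k(p)}\chi(u)/k$ almost surely, where $\chi(u)=\chi_{u_1}+\dots+\chi_{u_k}$. If all $\chi_i$ are infinite, it equals $\infty$.*

*Proof.* Formula (3) clearly holds with $\mu(Q_u)=L_uM^u$ in place of $L_u$. By Borel–Cantelli, $M^u\le k^2$ for all $u\in U_k(p)$ and all large $k$. Conversely, for rational $t$, Lemma 1 shows that if $\max L_u\ge b^{-tk}$ infinitely often, then $\max L_uM^u\ge b^{-tk}$ infinitely often. This proves (3).

As $q\downarrow0$, we have $q^{-1}\log_b\mathbb EX_i^q\to-\chi_i$. Suppose the $\chi_i$ are finite, and choose $q>0$ with $\mathbb EX_i^q\le b^{-q(\chi_i-\varepsilon)}$ for all $i$. Markov's inequality and Borel–Cantelli give $L_u\le b^{-\chi(u)+2\varepsilon k}$ on $U_k(p)$ for large $k$. This is one inequality.

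For the other, take a deterministic sequence of words realizing the lower limit of $\chi(u)/|u|$. Along it, $(\log_bL_u+\chi(u))/|u|\to0$ in probability, by the weak law of large numbers. The convergence is almost sure along a subsequence.

If all $\chi_i$ are infinite, use the first argument with $1/\varepsilon$ in place of $\chi_i$. ∎

## 3. A maximal inequality

For an integrable function $f$, let $f_u$ be its average over $Q_u$. Put
$$
\Delta_0(f)=\int f\,dx,\qquad \Delta_k(f)=\int f\,d\mu_k-\int f\,d\mu_{k-1},\qquad
S_k(f)^2=\sum_{|u|=k}L_u^2|f_u|^2.
$$
Then
$$
\Delta_{k+1}(f)=\sum_{|u|=k}L_u\sum_i\big(X_i(u)-b^{-d}\big)f_{ui}.\tag{4}
$$
If $f$ is continuous or a $b$-adic step function, then $\int f\,d\mu=\sum_k\Delta_k(f)$.

In this section $\mathcal E$ is a finite deterministic family of integrable functions, and $\ell=1+\log\#\mathcal E$.

**Lemma 4.** *For every $k\ge0$,*
$$
\mathbb E\max_{f\in\mathcal E}|\Delta_k(f)|\le C_0\sqrt\ell\;\mathbb E\max_{f\in\mathcal E}S_k(f),\qquad C_0=C_0(b,d).
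$$

*Proof.* The case $k=0$ is trivial. For $k\ge1$ we use classical symmetrization [13], which also appears in [1, §5].

By Jensen's inequality, replacing $b^{-d}$ in (4) by independent copies $X_i'(u)$ can only increase the left side. Given $\mathcal F_{k-1}$, the terms indexed by $u$ are then independent and symmetric, so we may multiply them by independent random signs $\epsilon_u$. The left side is therefore at most
$$
2\,\mathbb E\max_f\Big|\sum_{|u|=k-1}\epsilon_uz_u(f)\Big|,\qquad z_u(f)=\sum_iL_{ui}f_{ui}.
$$
By the subgaussian maximal inequality, the expectation over the signs is at most $C\sqrt\ell\max_f(\sum_u|z_u(f)|^2)^{1/2}$. Cauchy–Schwarz gives $\sum_u|z_u(f)|^2\le b^dS_k(f)^2$. ∎

**Proposition 5.** *Let $0<a<\alpha$. Suppose each $f\in\mathcal E$ is continuous and has a companion function $g=g^f\ge0$ such that, for every word $u$,*
$$
g_u\le r_u^{-a},\qquad |f_u|^2\le A^2r_u^{-a}g_u.
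$$
*Then $\mathbb E\max_{f\in\mathcal E}|\int f\,d\mu|\le CA\ell$, where $C$ depends only on $a$ and the law of $X$.*

*Proof.* Put
$$
L_k^*=b^{ak}\max_{|u|=k}L_u,\qquad I_k=\max_f\int g^f\,d\mu_k,\qquad t_k=\mathbb EI_k.
$$
By (2), $B=\sum_k(\mathbb EL_k^*)^{1/2}$ is finite. The $t_k$ are finite, and they are nondecreasing because $I_k$ is a maximum of martingales. The hypotheses give
$$
S_k(g^f)^2\le L_k^*I_k,\qquad S_k(f)^2\le A^2L_k^*I_k.
$$
Apply Lemma 4 to the companions, and use Cauchy–Schwarz:
$$
t_k\le C_0\sqrt\ell\sum_{j\le k}(\mathbb EL_j^*)^{1/2}t_j^{1/2}\le C_0B\sqrt{\ell\, t_k}.
$$
Thus $t_k\le C_0^2B^2\ell$ for all $k$. (Such self-bounding steps are familiar from Rudelson [14].) Now apply Lemma 4 to $\mathcal E$ itself:
$$
\mathbb E\max_f\Big|\int f\,d\mu\Big|\le C_0\sqrt\ell\,A\sum_k(\mathbb EL_k^*)^{1/2}t_k^{1/2}\le C_0^2B^2A\ell.\qquad∎
$$

## 4. Uniform Fourier decay

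Let $\mathcal K$ be a compact set of real functions in $C^{\max\{m,2\}}([0,1]^d)$.

* $\mathcal K$ has *class $(m,1)$* if each $\psi\in\mathcal K$ has, at each point, a nonzero derivative of some order between $1$ and $m$.
* For $m=2$, $\mathcal K$ has *class $(2,2)$* if the Hessian of each $\psi\in\mathcal K$ has rank at least $2$ at each critical point.

**Lemma 6.** *Let $\mathcal K$ have class $(m,\kappa)$ with $m\ge2$, and let $0<a<\kappa$. Uniformly for $\psi\in\mathcal K$ and $\lambda>0$,*
$$
\Big|\int_{[0,1]^d}e^{i\lambda\psi}\Big|\lesssim\lambda^{-a/m},\qquad 
\int_{[0,1]^d}|\nabla\psi|^{-a/(m-1)}\lesssim1 .
$$

*Proof.* We may assume $\lambda\ge2$.

*Case $\kappa=1$.* By compactness there are $c>0$ and a finite partition into cubes $R$ with the following property. For each $\psi$ and $R$ there are a unit vector $v$ and $1\le j\le m$ with $|\partial_v^j\psi|\ge c$ on $R$.

Lines parallel to $v$ meet $R$ in intervals. On these we use van der Corput's lemma and the sublevel set lemma [15]. They say that if $|\phi^{(j)}|\ge c$ on an interval, with $j\ge2$, then
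$$
\Big|\int e^{i\lambda\phi}\Big|\le C_j(c\lambda)^{-1/j},\qquad |\{|\phi'|\le t\}|\le C_j(t/c)^{1/(j-1)}.
$$
For $j=1$, integration by parts and the $C^2$ bound give $O(\lambda^{-1})$, and the sublevel set is empty for $t<c$. Fubini's theorem gives both claims.

*Case $\kappa=2$.* Let $\sigma_2$ denote the second largest singular value. By compactness, $|\nabla\psi|+\sigma_2(\nabla^2\psi)$ is bounded below and the Hessians are equicontinuous. So on each cube $R$ of a fixed fine partition, either $|\nabla\psi|\ge c$, or there is a two-dimensional subspace $\Pi$ such that
$$
|\nabla\psi(x)-\nabla\psi(y)|\ge c|x-y|\qquad(x,y\in R,\ x-y\in\Pi).
$$
By Fubini, $\{|\nabla\psi|\le t\}$ has volume $O(t^2)$. This proves the second claim. The same set meets each facet of $[0,1]^d$ in area $O(t)$, because $\Pi$ contains a line parallel to that facet.

Put $w=(|\nabla\psi|^2+\lambda^{-1})^{-1}$ and $V=w\nabla\psi$. Then $|V|\le\sqrt w$, $|\operatorname{div}V|\lesssim w$, and
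$$
e^{i\lambda\psi}=(i\lambda)^{-1}V\cdot\nabla e^{i\lambda\psi}+\lambda^{-1}we^{i\lambda\psi}.
$$
The divergence theorem and the two sublevel bounds give
$$
\Big|\int e^{i\lambda\psi}\Big|\lesssim\lambda^{-1}\Big(\int_{[0,1]^d} w+\int_{\partial[0,1]^d}\sqrt w\Big)\lesssim\lambda^{-1}\log\lambda.\qquad∎
$$

**Lemma 7.** *Under the same hypotheses, put $G=|\nabla\psi|^{-a/(m-1)}$ and $f=e^{i\lambda\psi}$. Uniformly in $\psi$, $\lambda$ and $u$,*
$$
G_u\lesssim r_u^{-a},\qquad |f_u|^2\lesssim\lambda^{-2a/m}r_u^{-a}G_u.
$$

*Proof.* Write $Q_u=x_u+r[0,1]^d$ and
$$
h(x)=\sum_{1\le|\beta|\le m}r^{|\beta|}|\partial^\beta\psi(x)|.
$$
By compactness, $h\gtrsim r^m$. Taylor's theorem then gives $h(x)\lesssim h(y)+r^m\lesssim h(y)$ for $x,y\in Q_u$. Put $h_*=\max_{Q_u}h$ and
$$
\psi^u(y)=\frac{\psi(x_u+ry)-\psi(x_u)}{h_*},\qquad y\in[0,1]^d.
$$
Then $\sum_{1\le|\beta|\le m}|\partial^\beta\psi^u|\asymp1$ everywhere. The derivatives of order $m$ are equicontinuous, since $r^m/h_*\lesssim1$. By Arzelà–Ascoli, the closure of the set of all $\psi^u$ is compact in $C^m$ and has class $(m,1)$. If $\kappa=2$ it has class $(2,2)$, because on $Q_u$
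$$
r|\nabla\psi|+r^2\sigma_2(\nabla^2\psi)\gtrsim r|\nabla\psi|+r^2\gtrsim h_*.
$$

Let $\eta=(h_*/r)^{1/(m-1)}$. Then $\eta\gtrsim r$, and $\eta^{-a}\le G$ on $Q_u$. Lemma 6, applied to the $\psi^u$, gives
$$
G_u\lesssim\eta^{-a}\lesssim r^{-a},\qquad |f_u|^2\lesssim(\lambda h_*)^{-2a/m}.
$$
Since $m\ge2$, we have $h_*=r\eta^{m-1}\gtrsim(r\eta)^{m/2}$. Hence $|f_u|^2\lesssim\lambda^{-2a/m}r^{-a}\eta^{-a}\le\lambda^{-2a/m}r^{-a}G_u$. ∎

**Proposition 8.** *Let $\mathcal P$ be a compact subset of $C^{\max\{m,2\}}([0,1]^d,\mathbb R^n)$ such that $\{\omega\cdot\Phi:\Phi\in\mathcal P,\ |\omega|=1\}$ has class $(m,\kappa)$. Let*
$$
0<\sigma<\min\{1,D/2\}\ \text{ if }m=1,\qquad 0<\sigma<\min\{\kappa,\alpha\}/m\ \text{ if }m\ge2.
$$
*Then*
$$
\sup_{\Phi\in\mathcal P}\ \mathbb E\sup_{\xi\in\mathbb R^n}|\xi|^\sigma|\widehat{\Phi_*\mu}(\xi)|<\infty.
$$

*Proof.* For $\lambda\ge1$, take a $\lambda^{-1}$-net of the annulus $\lambda\le|\xi|\le2\lambda$ with $O(\lambda^{2n})$ points. Let $\mathcal E$ consist of the corresponding functions $e^{-2\pi i\xi\cdot\Phi}$. The Fourier transform is $O(M)$-Lipschitz, so passing from the net to the annulus costs $O(M/\lambda)$.

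If $m\ge2$, choose $a$ with $m\sigma<a<\min\{\kappa,\alpha\}$. By Lemma 7, Proposition 5 applies with $g=cG$ and $A\lesssim\lambda^{-a/m}$. The expected maximum over the net is $O(\lambda^{-a/m}\log2\lambda)$.

If $m=1$, choose $a$ with $\sigma<a<\min\{1,D/2\}$. The divergence theorem on $Q_u$, with the field $\nabla\psi/|\nabla\psi|^2$, gives
$$
|f_u|\lesssim\min\{1,(\lambda r_u)^{-1}\}\le(\lambda r_u)^{-a}.
$$
By Lemma 4 and (2), the expected maximum is $O(\lambda^{-a}\sqrt{\log2\lambda})$.

In both cases, multiply by $\lambda^\sigma$ and sum over $\lambda=2^j$. The frequencies $|\xi|\le1$ contribute at most $M$. ∎

## 5. Obstructions to decay

The following estimates are standard and deterministic.

**Lemma 9.** *Let $\Phi$ be Lipschitz and $\nu=\Phi_*\mu$. Suppose $|\widehat\nu(\xi)|\lesssim|\xi|^{-\sigma}$ with $\sigma>0$.*

1. *If $\sigma<1$, then $\mu\{|\omega\cdot\Phi-t|\le\varepsilon\}\lesssim\varepsilon^\sigma$, uniformly in $|\omega|=1$ and $t\in\mathbb R$.*
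2. *If $\sigma<n/2$, then $\sum_{|u|=k}\mu(Q_u)^2\lesssim b^{-2\sigma k}$.*

*Proof.* Fourier inversion gives, in the two cases,
$$
\int e^{-\pi(\omega\cdot y-t)^2/\varepsilon^2}d\nu(y)\le\varepsilon\int_{\mathbb R} e^{-\pi\varepsilon^2s^2}|\widehat\nu(s\omega)|\,ds\lesssim\varepsilon^\sigma,
$$
$$
\iint e^{-\pi|y-y'|^2/r^2}d\nu(y)\,d\nu(y')=r^n\int e^{-\pi r^2|\xi|^2}|\widehat\nu(\xi)|^2d\xi\lesssim r^{2\sigma}.
$$
For the second claim take $r=b^{-k}$ and note that $\Phi(Q_u)$ has diameter $O(r)$. ∎

Lemmas 2 and 9(2) show that almost surely on survival
$$
\dim_F\Phi_*\mu\le D.\tag{5}
$$
If $m(x)\ge m$, there is a unit vector $\omega$ such that all derivatives of $\omega\cdot\Phi$ of orders $1,\dots,m-1$ vanish at $x$. Taylor's theorem and Lemma 9(1) then give, uniformly in such $x$,
$$
\mu(B(x,r))\lesssim r^{m\sigma}\qquad\text{whenever }0<2\sigma<\min\{2,\dim_F\Phi_*\mu\}.\tag{6}
$$

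## 6. Proofs of the dimension formulas

### Proof of Theorem 1

The last assertion follows from Lemma 3.

*Upper bound.* By (5), $\dim_F\gamma_*\mu\le D\le1$. Let $0<2\sigma<\dim_F\gamma_*\mu$. Since $m(x)\ge n$ everywhere, (6) and Lemma 2 give $n\sigma\le\alpha$. At a flat point $p$, (6) gives $m(p)\sigma\le\delta(p)$. These inequalities prove the upper bound.

*Rescaling.* Extend $\gamma$ to a $C^N$ map on $\mathbb R$, and fix $p\in[0,1]$. The functions $t\mapsto\xi\cdot(\gamma(p+t)-\gamma(p))$ form a space of dimension $n$. Gaussian elimination on Taylor coefficients gives a basis
$$
\phi_i(t)=t^{a_i}+o(|t|^{a_i}),\qquad 1\le a_1<\dots<a_n=m(p).
$$
As $r\to0$, the functions $r^{-a_i}\phi_i(rt)$ converge to $t^{a_i}$ in $C^N$ on bounded sets. Moreover, for $t\ne0$,
$$
\det\Big(\frac{d^j}{dt^j}t^{a_i}\Big)_{i,j=1}^n=t^{\sum_i(a_i-i)}\prod_ia_i\prod_{i<j}(a_j-a_i)\ne0.
$$
Consider the curves
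$$
\Gamma_{r,z}(x)=\big(r^{-a_i}\phi_i(r(z+x))\big)_{i=1}^n,\qquad x\in[0,1],
$$
where $0<r\le r_0$ and $[z,z+1]\subset\{1\le|t|\le2b\}$. Together with their limits at $r=0$, they form a compact family $\mathcal P$ in $C^N$. For small $r_0$, every member of $\mathcal P$ has type $n$ everywhere.

In particular, every $p$ has a punctured neighbourhood without flat points. By compactness there are only finitely many flat points.

*Lower bound.* Fix a rational $\sigma$ with $0<2\sigma<s_n$, and take $k_0$ large. Consider an interval $Q$ of level $k_0$.

If $Q$ is at distance at least $b^{-k_0}$ from every flat point, Proposition 8 shows that its contribution to $\widehat{\gamma_*\mu}(\xi)$ is almost surely $O(|\xi|^{-\sigma})$.

Otherwise $Q$ is within that distance of exactly one flat point $p$, and $\mu(\{p\})=0$ almost surely. Tile $Q\setminus\{p\}$ by the maximal $b$-adic subintervals $Q_u$ with $\operatorname{dist}(Q_u,p)\ge r_u$. By maximality,
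$$
Q_u\subset\{t:r_u\le|t-p|\le2br_u\}.
$$
Hence $u\in U_{|u|}(p)$, and $Q_u=p+r_u[z,z+1]$ with $\Gamma_u:=\Gamma_{r_u,z}\in\mathcal P$.

Write $\xi\cdot(\gamma(p+t)-\gamma(p))=\sum_i\zeta_i\phi_i(t)$, so that $|\zeta|\asymp|\xi|$. Then
$$
\Big|\int_{Q_u}e^{-2\pi i\xi\cdot\gamma}d\mu\Big|
=L_u\Big|\widehat{(\Gamma_u)_*\mu^u}\big((r_u^{a_i}\zeta_i)_i\big)\Big|
\lesssim L_uZ_u\big(r_u^{m(p)}|\xi|\big)^{-\sigma},
$$
where $Z_u=\sup_\eta|\eta|^\sigma|\widehat{(\Gamma_u)_*\mu^u}(\eta)|$.

By Proposition 8, $\sup_u\mathbb EZ_u<\infty$. There are boundedly many tiles at each level, so Borel–Cantelli gives $Z_u\le|u|^2$ for all but finitely many tiles. By (3), the series $\sum_uL_uZ_ur_u^{-m(p)\sigma}$ converges almost surely on $\{m(p)\sigma<\delta(p)\}$.

Thus $\widehat{\gamma_*\mu}(\xi)=O(|\xi|^{-\sigma})$ almost surely on the event that $m(p)\sigma<\delta(p)$ at every flat point. Taking all rational $\sigma$ completes the proof. ∎

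### Proof of Theorem 2

The lower bounds in (a)–(c) follow from Proposition 8. The cap $n$ in the definition of $\dim_F$ is harmless in (b) and (c), since constant type $m\ge2$ forces $n\ge2$. The upper bound in (a) is (5). Those in (b) and (c) follow from (6) and Lemma 2.

For (d) we must show $\dim_F\Phi_*\mu\le2$. This barrier goes back to [5]. We adapt the uniform integrability argument of [8] for flat boundaries, and add a zero–one argument. By (5) we may assume $D>2$.

Let $\pi$ be the first marginal of $\mu$. If $\dim_F\Phi_*\mu>2$, then $\widehat\pi$ is integrable. So it suffices to show that the event
$$
E=\{\pi\text{ has a continuous density on }\mathbb R\}
$$
fails almost surely on survival.

Put $f^j=b^j\mathbf 1_{\{x_1\le b^{-j}\}}$ and $Y_j=\int f^jd\mu$. Then $\mathbb EY_j=1$ and $0\le f^j_u\le b^{|u|}$. Lemma 4 and (2) give, uniformly in $j$,
$$
\mathbb E\Big|Y_j-\int f^jd\mu_k\Big|\lesssim\sum_{l>k}b^{l(1-D/2)},\qquad \int f^jd\mu_k\le b^k\mu_k([0,1]^d).
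$$
Hence $(Y_j)$ is uniformly integrable, and $Z=\limsup_j Y_j$ is not almost surely $0$. On $E$ the density vanishes at $0$, so $Z=0$ there. If $Z$ is almost surely constant, it follows that $\mathbb P(E)=0$.

Otherwise $\sup_{z\in[0,\infty]}\mathbb P(Z=z)=1-c$ with $c>0$. Condition on $\mathcal F_k$, and suppose $L_u>0$ for some $|u|=k$. Let $t$ be the least first coordinate on $Q_u$. Then
$$
b^{k+j}\big(\pi[t,t+b^{-k-j}]-\pi[t-b^{-k-j},t]\big)=b^kL_uY_j^u-R_j,
$$
where $Y_j^u$ is defined from $\mu^u$, and the sequence $(R_j)$ is independent of $\mu^u$.

On $E$ the left side tends to $0$. So $\limsup_jY_j^u$, which is a copy of $Z$, must equal $\limsup_jR_j/(b^kL_u)$. Therefore $\mathbb P(E^c\mid\mathcal F_k)\ge c$ on $\{\mu_k\ne0\}$. Lemma 1 finishes the proof. ∎

### Proof of the Corollary

A quadratic graph with $R=0$ lies in a hyperplane. Everything else follows directly from Theorems 1 and 2, except the upper bound $2/m$ for the last row and for quadratic graphs with $R=1$ (where $m=2$).

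In both cases there is $v\neq0$ such that $(v\cdot x-t)^m$ is an affine function of $\Phi(x)$ for every $t$. For bounded $t$, the linear part of this function has norm bounded below. For each small $r$, some slab $\{|v\cdot x-t|\le r\}$ has mass $\gtrsim Mr$, by pigeonholing. If $0<2\sigma<s(\Phi)$, Lemma 9(1) gives $Mr\lesssim r^{m\sigma}$. Hence $m\sigma\le1$. ∎

## 7. Proof of Theorem 3

Write $\Lambda$ for the upper limit in the theorem, and recall that $0<D\le1$.

By (1), $\rho(0)>1$, so $T$ is not $\{0,1\}$-valued. The criterion for $\mathbb P(W>0)>0$ is therefore the nondegeneracy theorem of §2. When it holds, $\mathbb P(W>0\mid\mathcal F_k)\ge\mathbb P(W>0)$ on $\{\mu_k\ne0\}$. By Lemma 1, $W>0$ almost surely on survival.

### 7.1 Upper bound

By Fatou's lemma, $\tau$ is upper semicontinuous. So there is $q\in(1,2]$ with $\rho(q)=b^{-qD/2}$. The martingale $W_k^{(q)}=\rho(q)^{-k}\sum_{|u|=k}L_u^q$ has a finite limit $W^{(q)}$.

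We use a self-normalized exponential inequality, in the spirit of Delyon [16]. For all real $x$,
$$
e^{x-|x|^q}\le1+x+|x|^q.\tag{7}
$$
For $|x|\le1$ this follows from $e^x\le1+x+x^2$. For $|x|\ge1$ the left side is at most $1$ and the right side is at least $1$.

Let $b^l\le|\xi|\le b^{l+1}$, and let $f$ be $\cos2\pi\xi x$ or $\sin2\pi\xi x$. Let $Y_u$ be the term indexed by $u$ in (4). Put
$$
\Sigma=\int f\,d\mu-\int f\,dx=\sum_k\sum_{|u|=k}Y_u,\qquad 
V=\sum_u\big(|Y_u|^q+\mathbb E[|Y_u|^q\mid\mathcal F_{|u|}]\big).
$$
For $|u|=k$ we have $|f_{ui}|\lesssim\min\{1,b^{k-l}\}$. Hence $V\le b^{-lqD/2}V_l$, where
$$
V_l=C\sum_{k\ge0}w_{k-l}\big(W^{(q)}_k+W^{(q)}_{k+1}\big),\qquad w_j=\min\{1,b^{qj}\}\,b^{-jqD/2}.
$$
The sequence $(w_j)$ is summable over $\mathbb Z$, since $0<D<2$. So $V_l\to C'W^{(q)}$ almost surely. Note that $V_l$ does not depend on $\xi$.

Given $\mathcal F_k$, the $Y_u$ with $|u|=k$ are independent and centred. By (7), the truncations of $\exp(\theta\Sigma-|\theta|^qV)$ to the first $k$ levels form a supermartingale, for every real $\theta$. Fatou's lemma gives $\mathbb E\exp(\theta\Sigma-|\theta|^qV)\le1$. Taking $\theta=\pm(y/v)^{1/q}$, we obtain
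$$
\mathbb P\big(|\Sigma|\ge2y^{1-1/q}v^{1/q},\ V\le v\big)\le2e^{-y}\qquad(y,v>0).
$$

Apply this with $y=3l\log b$ and $v=Kb^{-lqD/2}$, for rational $K>0$, at the $O(b^{2l})$ points of $b^{-l}\mathbb Z$ in the annulus. The resulting probabilities are summable in $l$. The Lebesgue term and the error from the net are $O((1+M)b^{-l})$, which is negligible. Borel–Cantelli, with $K\downarrow C'W^{(q)}$, gives
$$
\limsup_{|\xi|\to\infty}\frac{|\xi|^{D/2}|\widehat\mu(\xi)|}{(\log|\xi|)^{1-1/q}}\le C\big(W^{(q)}\big)^{1/q}.
$$
This proves the last assertion of the theorem. If $q=2$, it says $\Lambda\le C\sqrt W$. If $q<2$, it gives $\Lambda=0$.

### 7.2 Lower bound

We need a form of the Salem–Zygmund lower bound [17], which we prove by Riesz products.

**Lemma 10.** *Let finitely many real numbers $c_u$, indexed by nonnegative integers, satisfy $\sum c_u^2=1$ and $\max|c_u|\le e^{-s^2}$, where $s>0$. Let $R(t)=\sum\epsilon_uc_u\cos2\pi ut$, with independent random signs. Then $\mathbb P(\|R\|_\infty\ge c_0s)\ge c_0$ for an absolute constant $c_0>0$.*

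*Proof.* Put
$$
x_u(t)=c_u\cos2\pi ut,\qquad \Pi(t)=\prod_u(1+s\epsilon_ux_u(t))\ge0,\qquad Z=\int_0^1\Pi.
$$
The kernel $\Gamma(t,t')=\sum x_u(t)x_u(t')$ satisfies $|\Gamma|\le1$. By orthogonality, $\iint\Gamma^2\le\sum c_u^4\le e^{-2s^2}$. Hence
$$
\mathbb EZ^2=\iint\prod_u\big(1+s^2x_u(t)x_u(t')\big)\le\iint e^{s^2\Gamma}\le1+e^{s^2}\iint|\Gamma|\le2.
$$
On the other hand,
$$
\mathbb E\big[\|R\|_\infty Z\big]\ge\mathbb E\int R\,\Pi=s\sum_u\int x_u^2\ge s/2.
$$
Thus $\mathbb E\|R\|_\infty^2\ge s^2/8$. Kahane's inequality [13] gives $\mathbb E\|R\|_\infty^4\le C(\mathbb E\|R\|_\infty^2)^2$. The Paley–Zygmund inequality finishes the proof. ∎

We may assume $\mathbb P(W>0)>0$. Then $T$ satisfies the last two conditions of (KP). Inequality (1), applied to $T$, gives $\rho(2\theta)>\rho(2)^\theta$ for $0<\theta<1$. Hence $D=\tau(2)$.

*Step 1: a test function.* There is a real $h\in C_c^\infty(0,1)$ with $\int h\,dx=0$ such that $Y=\int h\,d\mu$ is not almost surely constant.

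Suppose not. Every such $Y$ has mean zero and so vanishes almost surely. Using a countable dense family of $h$, we get $\mu=M\,dx$. Thus $X_i(\varnothing)M^i=M/b$ for all $i$. Conditioning on $X(\varnothing)$ shows that its coordinates are equal. Then $M^0=M^1$ on $\{X_0(\varnothing)>0\}$, and independence forces $M$ to be constant. So $X$ is constant, a contradiction.

*Step 2: a random polynomial controlled by $\Lambda$.* Identify the words of length $k$ with the integers $0\le u<b^k$. Put $Y^u=\int h\,d\mu^u$ and
$$
P_k(t)=\sum_{|u|=k}L_uY^u\cos2\pi ut.
$$
Poisson summation gives
$$
\sum_{u\in\mathbb Z}h(y-u)e^{2\pi iut}=\sum_{\eta\in t+\mathbb Z}\widehat h(\eta)e^{2\pi i\eta y}.
$$
Set $y=b^kx$ and integrate against $\mu$:
$$
P_k(t)=\operatorname{Re}\sum_{\eta\in t+\mathbb Z}\widehat h(\eta)\,\widehat\mu(-b^k\eta).
$$
Here $|\widehat h(\eta)|\lesssim\min\{|\eta|,|\eta|^{-2}\}$.

Given $\Lambda'>\Lambda$, choose $R_0\ge2$ such that $|\widehat\mu(\xi)|\le\Lambda'|\xi|^{-D/2}\sqrt{\log|\xi|}$ for $|\xi|\ge R_0$. For large $k$, at most one term has $|b^k\eta|<R_0$, and it is $O(MR_0b^{-k})$. The other terms sum to $O(\Lambda'b^{-kD/2}\sqrt k)$. Therefore
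$$
\limsup_k\frac{b^{kD/2}\|P_k\|_\infty}{\sqrt k}\le C\Lambda.\tag{8}
$$

*Step 3: most of the squared mass is spread out.* For $|u|=k$ put $T_u=b^{kD}L_u^2$, so that $\sum_{|u|=k}T_u\to W$. Fix $0<\varepsilon<-\mathbb E\sum T_i\log T_i$ and let
$$
\mathcal G_k=\{|u|=k:T_u\le e^{-\varepsilon k}\}.
$$
The quantity $\mathbb E\sum_{|u|=k,\,u\notin\mathcal G_k}T_u$ is the probability that a random walk with step law $\mathbb E\sum T_i\delta_{\log T_i}$ exceeds $-\varepsilon k$ at time $k$. It tends to $0$ by the law of large numbers. By Fatou's lemma, these sums have lower limit $0$ almost surely. So for each rational $w>0$, the events
$$
A_k=\Big\{\sum_{u\in\mathcal G_k}T_u\ge w\Big\}\in\mathcal F_k
$$
occur infinitely often, almost surely on $\{W>w\}$.

*Step 4: the polynomial is large.* Condition on $\mathcal F_k$ and assume $A_k$. Let $\widetilde Y^u$ be independent copies of the $Y^u$, and let $\widetilde P_k$ be the corresponding polynomial. By Step 1 there is $c_1>0$ such that
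$$
c_1\le|Y^u-\widetilde Y^u|\le1/c_1
$$
with probability at least $2c_1$. Let $\mathcal G'$ be the set of $u\in\mathcal G_k$ for which this holds. With probability at least $c_1$ we have $\sum_{u\in\mathcal G'}T_u\ge c_1w$.

In that case the numbers $T_u^{1/2}|Y^u-\widetilde Y^u|$, $u\in\mathcal G'$, have $\ell^2$ norm at least $c_1^{3/2}\sqrt w$ and maximum at most $e^{-\varepsilon k/2}/c_1$. Given the absolute values, the signs of the $Y^u-\widetilde Y^u$ are independent and uniform. For large $k$, Lemma 10 applies to the normalized coefficients with $s^2=\varepsilon k/4$. The terms outside $\mathcal G'$ form an independent symmetric sum, so adding them loses at most a factor $2$ in probability.

Thus $b^{kD/2}\|P_k-\widetilde P_k\|_\infty\ge2c\sqrt{wk}$ with conditional probability at least $2c$, where $c>0$ does not depend on $w$ or $k$. The polynomials $P_k$ and $\widetilde P_k$ have the same conditional law. Hence, for large $k$,
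$$
\mathbb P\big(b^{kD/2}\|P_k\|_\infty\ge c\sqrt{wk}\ \big|\ \mathcal F_k\big)\ge c\quad\text{on }A_k.
$$
Lemma 1 and (8) give $C\Lambda\ge c\sqrt w$ almost surely on $\{W>w\}$. Taking all rational $w$ completes the proof. ∎
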